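\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Var}[1]{\mathrm{Var}\left[#1\right]}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\dTV}{\mathsf{dist}_{\mathsf{TV}}}

\title{A Short Proof for Uniformity Testing with a Confused Collector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{confused collector} deletes each edge of an $n$-vertex path or cycle with probability
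$\rho$, and then reports, for each sample point, only the component in which it fell. Ferreira Pinto
Jr.\ and Harms proved that uniformity can still be tested, using
$\widetilde O\big(\frac{\sqrt n}{\rho^{3/2}\epsilon^2}\big)$ samples and no queries to the collector,
provided that $\rho \ge \widetilde\Omega(n^{-1/5}\epsilon^{-4/5})$.

We give a short, self-contained proof of this theorem from the inequalities of Markov and Chebyshev.
It shows that counting collisions suffices, with one threshold for both graphs. It also removes all
logarithmic factors from the sample complexity and from the condition on $\rho$.
\end{abstract}

\section{Introduction}

Suppose we want to know whether certain events are spread evenly over $n$ days, but the events were
logged in batches, with a new batch opened on random days. We can tell whether two sampled events
share a batch, but we do not know how many days the batch covers. A crowded batch may then be
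evidence of a busy period, or it may simply be long. Ferreira Pinto Jr.\ and Harms \cite{FH23,FH24}
introduced the \emph{confused collector} model to study such problems. The main theorem of
\cite{FH24} says that this one can be solved with a sublinear number of samples, and our purpose is
to give a simple proof of that theorem.

\medskip\noindent
\textbf{The Model.}
Let $G$ be the path or the cycle on $[n]$, and let $\rho \in (0,1]$ be a known \emph{resolution}.
The collector deletes each edge of $G$ independently with probability $\rho$. The components that
remain are the \emph{cells} of the \emph{clustering}, and each cell is assigned one of its vertices
as a representative, in an arbitrary way. The clustering is drawn once and is hidden from the tester.
To produce a \emph{clustered sample} from a distribution $\mu$ over $[n]$, the collector draws a
point from $\mu$ and returns the representative of its cell. Throughout, $\nu$ is the uniform
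distribution over $[n]$.

\begin{definition}[\cite{FH24}]
A \emph{zero-query $(\epsilon,\rho)$-uniformity tester} for $G$ with error probability $\delta$ is an
algorithm that sees only clustered samples from $\mu$, accepts with probability at least $1-\delta$
if $\mu = \nu$, and rejects with probability at least $1-\delta$ if $\dTV(\mu,\nu) > \epsilon$.
These probabilities include the choice of the clustering.
\end{definition}

\subsection{Results}

The theorem of \cite[Theorem~1.4 and Section~4.4]{FH24} gives such a tester, with
$O\big(\frac{\sqrt n}{\rho^{3/2}\epsilon^2}\log^2 n\big)$ samples, whenever
$\rho \ge L n^{-1/5}\epsilon^{-4/5}\log^{4/5} n$ for a large constant $L$. We prove the following
stronger statement.

\begin{theorem}[Main theorem; see Theorem~\ref{thm:formal}]
\label{thm:main}
For every constant error probability there is a constant $L$ such that the following holds. Let $G$
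be the path or the cycle on $n$ vertices, and let $\epsilon,\rho \in (0,1]$ satisfy
$\rho \ge L n^{-1/5}\epsilon^{-4/5}$. Then there is a zero-query $(\epsilon,\rho)$-uniformity tester
for $G$ that uses $O\big(\frac{\sqrt n}{\rho^{3/2}\epsilon^2}\big)$ samples.
\end{theorem}

The tester rejects when the number of collisions exceeds a threshold. It never looks at the location
of a representative. The algorithm of \cite{FH24} has an additional step and a slightly different
threshold, and Remark~\ref{rem:original} shows that our proof covers that algorithm as well.

\subsection{Proof Overview}

Let $\bm p$ and $\bm q$ be the distributions that $\mu$ and $\nu$ induce on the cells. Given the
clustering, the collision statistic $\bm Y$ has mean $\|\bm p\|_2^2$. The earlier proof bounds the
unconditional mean of $\bm Y$ using the spectra of a Toeplitz and a circulant matrix, and then shows
that $\bm Y$ is close to this mean. The second step cannot work for every $\mu$. For example, if
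$\rho = 1/2$ and $\mu$ is uniform on two adjacent vertices, then $\|\bm p\|_2^2$ is equally likely to
be $1$ or $1/2$. That proof therefore introduces a measure of ``relative concentration'', proves a
structural lemma about it, and adds a preliminary test to reject inputs for which it is large.

We avoid all of this by leaving the signal random. Write $\bm D := \|\bm p - \bm q\|_2$ and
\[
  \|\bm p\|_2^2 = \frac{2/\rho - 1}{n} + \bm D^2 + \bm W \,.
\]
The term $\bm D^2$ need not be concentrated, but it vanishes when $\mu = \nu$, and otherwise we only
need to bound it from below. There are three steps.
\begin{enumerate}
\item The remainder $\bm W$ is a \emph{linear} function of the cell lengths, so its second moment is
easy to bound (Lemma~\ref{lem:cross}).
\item $\bm D^2$ is at least about $\rho\|\mu-\nu\|_2^2$ (Lemma~\ref{lem:distance}). To see why, scan
the path while summing $\mu_i - \nu_i$ over the current cell. Either just before or just after vertex
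$i$, this sum has magnitude at least $|\mu_i - \nu_i|/2$, and with probability $\rho$ the cell ends
at that moment.
\item The sampling error is bounded in terms of $\bm D$ itself (Lemma~\ref{lem:sampling}). So an input
that makes the noise large makes the signal larger still.
\end{enumerate}
We carry this out for the path. The cycle then follows by merging the two end cells.

\subsection{Discussion and Open Problems}

\noindent
\textbf{Related work.}
The only earlier proofs of the theorem that we know of are the one in \cite{FH24} and its first
version in \cite{FH23}. The collision tester is due to Goldreich and Ron \cite{GR11}. We take from
\cite{FH23,FH24} its Poissonized form for clustered samples, the scale $\rho\epsilon^2/n$ of the gap,
and the plan of treating the clustering and the sample as separate sources of error. Bounding the
variance of a collision count in terms of the distance from the null distribution is an idea from
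the optimal analysis of the standard tester \cite{DGPP19}.

Lemma~\ref{lem:distance} resembles the domain compression lemmas \cite{ACT18,ACH+20}, which concern
unstructured random partitions. Random partitions into intervals are used to expose discrepancies in
\cite{DKN15}. Passing to the even or the odd vertices to gain independence also appears in the
analysis of the tester \emph{with} queries in \cite[Section~4.5]{FH24}. That argument needs both
edges at a vertex to be deleted, which has probability $\rho^2$. We choose one of the two edges
adaptively, and so obtain probability $\rho$.

\medskip\noindent
\textbf{Questions.}
For $\rho = 1$, our sample complexity matches the lower bound of \cite{Pan08}. We do not prove that
its dependence on $\rho$ is optimal. We also leave open the question from \cite{FH24} of what can be
done without queries when $\rho \ll n^{-1/5}\epsilon^{-4/5}$. In that range, our bound on $\bm W$
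exceeds the gap even for the uniform distribution.

\section{Preliminaries}

Random variables are in boldface, logarithms are natural, and $u[C] := \sum_{i \in C} u_i$. We fix
$\delta \in (0,1/10]$, and \emph{the constants in $O(\cdot)$ depend only on $\delta$}. We write
\[
  z := \mu - \nu \,, \qquad k := \rho n \,, \qquad g := \frac{\rho\epsilon^2}{n} \,, \qquad
  \lambda := \frac{2}{\rho} - 1 \,.
\]
Here $k$ is roughly the number of cells, and $g$ is the scale of the gap we will detect. Until
Section~\ref{sec:tester}, the graph $G$ is the path.

\subsection{Notation for Clusterings}

Let $\bm b_1,\dots,\bm b_n$ be independent Bernoulli$(\rho)$ coins. The edge $\{i,i+1\}$ is deleted
when $\bm b_i = 1$. The coin $\bm b_n$ belongs to the edge $\{n,1\}$ of the cycle and has no effect
on the path. For each cell $C$, let $\bm p_C := \mu[C]$ and $\bm q_C := |C|/n$, and define
\[
  \bm D := \|\bm p - \bm q\|_2 \,, \qquad\text{so that}\qquad \bm D^2 = \sum_C z[C]^2 \,.
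\]
Let $\bm\ell_i$ be the size of the cell containing $i$. Let $\bm L_i$ and $\bm R_i$ count the vertices
$j$ of that cell with $j \le i$ and with $j \ge i$, respectively, so that
$\bm\ell_i = \bm L_i + \bm R_i - 1$. Both $\bm L_i$ and $\bm R_i$ exceed an integer $t \geq 0$ with
probability at most $(1-\rho)^t$. They are therefore dominated by a geometric random variable with
mean $1/\rho$ and second moment $(2-\rho)/\rho^2$, and
\begin{equation}
\label{eq:lengths}
  \Ex{\bm L_i^2} \le \frac{2}{\rho^2} \,, \qquad \Ex{\bm\ell_i} \le \frac{2}{\rho} \,, \qquad
  \Ex{\bm\ell_i^2} \le \frac{8}{\rho^2} \,.
\end{equation}

\subsection{Notation for Clustered Samples}

The tester draws $\Poi(m)$ clustered samples. Let $\bm X_C$ be the number that fall in cell $C$.
Given the clustering, the counts $\bm X_C \sim \Poi(m \bm p_C)$ are independent. The \emph{test
statistic} is
\[
  \bm Y := \frac{1}{m^2} \sum_C \bm X_C(\bm X_C - 1) \,,
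\]
which the tester can compute because distinct cells have distinct representatives.

\begin{fact}
\label{fact:poisson}
Given the clustering, $\bm Y$ has mean $\|\bm p\|_2^2$ and variance
$\frac{2}{m^2}\|\bm p\|_2^2 + \frac{4}{m}\|\bm p\|_3^3$.
\end{fact}
\begin{proof}
The falling factorials of $\bm X \sim \Poi(a)$ satisfy $\Ex{(\bm X)_r} = a^r$. Since
$(x)_2^2 = (x)_4 + 4(x)_3 + 2(x)_2$, the variable $(\bm X)_2$ has mean $a^2$ and variance
$4a^3 + 2a^2$. Now sum over the cells.
\end{proof}

\section{Expectation of the Test Statistic}

We study the conditional mean $\|\bm p\|_2^2$ through the decomposition
\begin{equation}
\label{eq:decomposition}
  \|\bm p\|_2^2 = \frac{\lambda}{n} + \bm D^2 + \bm W \,,
\end{equation}
which defines $\bm W$. We show that $\bm W$ is small, and that $\bm D$ is large when $z$ is large.

\subsection{Bound on the Remainder}

\begin{lemma}
\label{lem:cross}
$\Ex{\bm W^2} \le 24\,(1 + 4n\|z\|_2^2)/k^3$.
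\end{lemma}
\begin{proof}
Let $w := 2\mu - \nu = \nu + 2z$. Since $\sum_i z_i = 0$, we have $\sum_i w_i = 1$ and
$\|w\|_2^2 = 1/n + 4\|z\|_2^2$. Also,
\[
  \|\bm p\|_2^2 - \bm D^2 = \sum_C \bm q_C(2\bm p_C - \bm q_C) = \sum_C \frac{|C|}{n}\, w[C]
  = \frac1n \sum_i w_i \bm\ell_i \,.
\]
Subtracting $\lambda/n$ gives
\begin{equation}
\label{eq:two-sums}
  n \bm W = \sum_i w_i(\bm L_i - 1/\rho) + \sum_i w_i(\bm R_i - 1/\rho) \,.
\end{equation}
Let $\bm A_i := \bm L_i - 1/\rho$. This is a function of $\bm b_1,\dots,\bm b_{i-1}$, and
$\Ex{\bm A_i^2} \le 3/\rho^2$ by \eqref{eq:lengths}. From $\bm L_{i+1} = 1 + (1-\bm b_i)\bm L_i$ we get
$\Ex{\bm A_{i+1} \mid \bm b_1,\dots,\bm b_{i-1}} = (1-\rho)\bm A_i$. Iterating,
$\Ex{\bm A_i \bm A_j} = (1-\rho)^{j-i}\,\Ex{\bm A_i^2}$ for all $j \ge i$. Hence
\[
  \Ex{\Big(\sum_i w_i \bm A_i\Big)^2}
  \le \frac{3}{\rho^2} \sum_{i,j} \frac{w_i^2 + w_j^2}{2}\,(1-\rho)^{|i-j|}
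  \le \frac{6\|w\|_2^2}{\rho^3} \,.
\]
Reflecting the path gives the same bound for the second sum in \eqref{eq:two-sums}. Therefore
$n^2\,\Ex{\bm W^2} \le 24\|w\|_2^2/\rho^3$, which is the claim.
\end{proof}

\subsection{Distance After Clustering}

\begin{lemma}
\label{lem:distance}
Let $K := 36/\delta^3$. With probability at least $1-2\delta$, we have
$\rho\|z\|_2^2 \le K(\bm D^2 + k^{-2})$.
\end{lemma}
\begin{proof}
Assume $z \ne 0$. Define the running sums $\bm U_1 := z_1$ and
$\bm U_i := z_i + (1-\bm b_{i-1})\bm U_{i-1}$, and put $\bm U_0 := 0$. If $\bm b_i = 1$, then $i$ is
the last vertex of its cell $C$ and $\bm U_i = z[C]$. So $\bm D^2 \ge \sum_i \bm b_i \bm U_i^2$.

For each $i \in [n]$, let $\bm\sigma(i) := i-1$ if $|\bm U_{i-1}| > |z_i|/2$, and let
$\bm\sigma(i) := i$ otherwise. In both cases $|\bm U_{\bm\sigma(i)}| \ge |z_i|/2$, because
$|\bm U_i| \ge |z_i| - |\bm U_{i-1}|$. Let $I$ be the set of even vertices or the set of odd
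vertices, chosen so that $\sum_{i \in I} z_i^2 \ge \|z\|_2^2/2$. The map $\bm\sigma$ is injective on
$I$, so
\[
  4\bm D^2 \ge \bm S := \sum_{i \in I} \bm b_{\bm\sigma(i)}\, z_i^2 \,.
\]
The coins $\bm b_1,\dots,\bm b_{i-2}$ determine $\bm\sigma(i) \in \{i-1,i\}$, and they determine
$\bm b_{\bm\sigma(j)}$ for all $j \le i-2$. Given these coins, $\bm b_{\bm\sigma(i)}$ is still
Bernoulli$(\rho)$. So the variables $\bm b_{\bm\sigma(i)}$ for $i \in I$ are independent
Bernoulli$(\rho)$, and
\[
  s := \Ex{\bm S} \ge \rho\|z\|_2^2/2 \,, \qquad
  \Var{\bm S} \le \rho\sum_{i \in I} z_i^4 \le s\,\|z\|_\infty^2 \,.
\]
By Chebyshev's inequality, with probability at least $1-\delta$,
\[
  \sqrt s - 2\bm D \le \sqrt s - \sqrt{\bm S} \le \frac{|s - \bm S|}{\sqrt s}
  \le \frac{\|z\|_\infty}{\sqrt\delta} \,.
\]
It remains to bound $\|z\|_\infty$. Fix a vertex $j$ with $|z_j| = \|z\|_\infty$, and let $C$ be its
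cell. Then
\[
  \|z\|_\infty \le \max\{\mu_j,\nu_j\} \le \max\{\bm p_C, \bm q_C\} \le \bm D + \bm\ell_j/n \,.
\]
By \eqref{eq:lengths} and Markov's inequality, $\bm\ell_j/n \le 2/(\delta k)$ with probability at least
$1-\delta$. When both events occur, $\sqrt{\rho/2}\,\|z\|_2 \le \sqrt s \le 3\delta^{-3/2}(\bm D + 1/k)$.
Squaring completes the proof.
\end{proof}

\section{Concentration of the Test Statistic}

We only need $\bm Y$ to be close to its \emph{conditional} mean, and we allow the error to grow with
$\bm D$.

\begin{lemma}
\label{lem:sampling}
Suppose $m \le k$. With probability at least $1-2\delta$,
\[
  \big(\bm Y - \|\bm p\|_2^2\big)^2
  = O\left(\frac{1}{km^2} + \frac{\bm D^2}{m^2} + \frac{\bm D^3}{m}\right) \,.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:lengths}, $\|\bm q\|_3^3 = n^{-3}\sum_i \bm\ell_i^2$ has mean at most $8/k^2$, so it is
$O(1/k^2)$ with probability at least $1-\delta$. Fix a clustering for which this holds. By
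Cauchy--Schwarz, $\|\bm q\|_2^2 \le \|\bm q\|_3^{3/2} = O(1/k)$. Since
$\|\bm p\|_r \le \|\bm q\|_r + \bm D$ for $r \in \{2,3\}$, Fact~\ref{fact:poisson} bounds the
conditional variance of $\bm Y$ by
\[
  O\left(\frac{1/k + \bm D^2}{m^2} + \frac{1/k^2 + \bm D^3}{m}\right) \,.
\]
Now use $\frac{1}{k^2 m} \le \frac{1}{km^2}$ and apply Chebyshev's inequality.
\end{proof}

\section{Testing Uniformity Without Queries}
\label{sec:tester}

The tester is Algorithm~\ref{alg:tester}, for both graphs. It uses the constant $\beta := 1/K$, where
$K$ is from Lemma~\ref{lem:distance}. For a large constant $c \ge K$ depending only on $\delta$, the
sample size may be any $m$ with
\begin{equation}
\label{eq:m}
  c \cdot \frac{\sqrt n}{\rho^{3/2}\epsilon^2} \le m \le \rho n \,.
\end{equation}

\begin{algorithm}[ht]
\caption{Collision tester for the path and the cycle.}
\label{alg:tester}
\begin{algorithmic}[1]
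\State Draw $\Poi(m)$ clustered samples and compute $Y = \frac{1}{m^2}\sum_C X_C(X_C-1)$.
\State \textbf{Reject} if $Y \ge \lambda/n + \beta g$, and otherwise \textbf{accept}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Formal version of Theorem~\ref{thm:main}]
\label{thm:formal}
Let $c$ be sufficiently large in terms of $\delta$, let $\epsilon,\rho \in (0,1]$, and let $m$ satisfy
\eqref{eq:m}. On both the path and the cycle, each of the following holds with probability at least
$1-6\delta$:
\begin{enumerate}
\item (Completeness) If $\mu = \nu$, then $\bm Y \le \lambda/n + \beta g/2$.
\item (Soundness) If $\dTV(\mu,\nu) > \epsilon$, then $\bm Y > \lambda/n + 2\beta g$.
\end{enumerate}
In particular, Algorithm~\ref{alg:tester} has error probability at most $6\delta$.
\end{theorem}
\begin{proof}
Condition \eqref{eq:m} reads $c/(g\sqrt k) \le m \le k$. Together with $gk = \rho^2\epsilon^2 \le 1$,
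it gives
\begin{equation}
\label{eq:small}
  \frac{1}{k^3} \le \frac{1}{km^2} \le \frac{g^2}{c^2} \,, \qquad
  \frac{1}{k^2} \le \frac{1}{m^2} \le \frac{g}{c^2} \,.
\end{equation}

\noindent\textbf{The path.}
With probability at least $1-5\delta$, the conclusions of Lemmas~\ref{lem:distance}
and~\ref{lem:sampling} hold and $\bm W^2 \le \Ex{\bm W^2}/\delta$. Assume this is so. By
Lemma~\ref{lem:distance}, \eqref{eq:small}, and $c \ge K$,
\begin{equation}
\label{eq:signal}
  \rho\|z\|_2^2 \le K\bm D^2 + g \,.
\end{equation}
Since $gn \le \rho$, Lemmas~\ref{lem:cross} and~\ref{lem:sampling} combine with \eqref{eq:small} to give
\[
  \bm W^2 = O\left(\frac{g^2 + g\rho\|z\|_2^2}{c^2}\right) , \qquad
  \big(\bm Y - \|\bm p\|_2^2\big)^2
  = O\left(\frac{g^2}{c^2} + \frac{g\bm D^2}{c^2} + \frac{\sqrt g\,\bm D^3}{c}\right) .
\]
Using \eqref{eq:signal} for the first, both are $O\big((g + \bm D^2)^2/c\big)$. So for large enough
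$c$, the decomposition \eqref{eq:decomposition} yields
\[
  \left|\bm Y - \frac{\lambda}{n} - \bm D^2\right| \le \frac{\beta}{4}\,(g + \bm D^2) \,.
\]

\noindent\emph{Completeness.} If $\mu = \nu$, then $\bm D = 0$, so $\bm Y \le \lambda/n + \beta g/4$.

\smallskip\noindent\emph{Soundness.} If $\dTV(\mu,\nu) > \epsilon$, then
$\rho\|z\|_2^2 \ge \rho\|z\|_1^2/n > 4g$, so \eqref{eq:signal} gives $\bm D^2 > 3\beta g$. As
$\beta \le 1$, we obtain $\bm Y - \lambda/n \ge \frac34\bm D^2 - \frac14\beta g > 2\beta g$.

\medskip\noindent\textbf{The cycle.}
Run the path and the cycle with the same coins and the same underlying points from $\mu$. The two
clusterings agree, except that the cycle may merge the first cell $C$ of the path with a different
last cell $C'$. So the statistic for the cycle equals that for the path plus a term $\bm\Delta$, which
is $2\bm X_C\bm X_{C'}/m^2$ if there is a merge and $0$ otherwise. Since $\bm\Delta \ge 0$, soundness
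carries over. If $\mu = \nu$, then \eqref{eq:lengths} and \eqref{eq:small} give
\begin{equation}
\label{eq:merge}
  \Ex{\bm\Delta} \le \frac{\Ex{2\bm\ell_1\bm\ell_n}}{n^2}
  \le \frac{\Ex{\bm\ell_1^2 + \bm\ell_n^2}}{n^2} \le \frac{16}{k^2} \le \frac{16g}{c^2} \,.
\end{equation}
For large enough $c$, Markov's inequality gives $\bm\Delta \le \beta g/4$ with probability at least
$1-\delta$, and completeness follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m := c\sqrt n/(\rho^{3/2}\epsilon^2)$ and $L := c^{2/5}$. Then the hypothesis on $\rho$ is
exactly the condition $m \le \rho n$. To bound the sample size in the worst case, reject if more than
$2m$ samples are called for. By Chebyshev's inequality, this has probability at most
$1/m \le 1/c \le \delta$. The total error is at most $7\delta$, and $\delta$ can be any small constant.
\end{proof}

\begin{remark}[The original algorithm]
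\label{rem:original}
Theorem~\ref{thm:formal} also proves the correctness of \cite[Algorithm~1]{FH24} for large $n$. That
algorithm differs from ours in three ways.
\begin{enumerate}
\item It takes $m = c\sqrt n\log^2 n/(\rho^{3/2}\epsilon^2)$ and assumes
$\rho \ge Ln^{-1/5}\epsilon^{-4/5}\log^{4/5}n$. With $L = c^{2/5}$, this $m$ satisfies \eqref{eq:m}.
\item Its threshold has the exact mean of $\bm Y$ under $\nu$ in place of $\lambda/n$. By
Lemma~\ref{lem:cross} with $z=0$, \eqref{eq:small}, and \eqref{eq:merge}, the two differ by at most
$5g/c + 16g/c^2$. This is at most $\beta g/4$ for large $c$, so the threshold still lies in the gap
given by Theorem~\ref{thm:formal}.
\item It also rejects if some count is at least $\alpha\log n$, for a constant $\alpha$ that we may take
to be $8$. This can only affect completeness, so let $\mu = \nu$. Except with probability $1/n$, no
$\lceil 2\log n/\rho\rceil$ consecutive edges all survive, and then every cell has size at most
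$3\log n/\rho$. As $m \le \rho n$, each count $\bm X_C$ is then Poisson with mean at most $3\log n$. By
Markov's inequality for $e^{\bm X_C}$, it reaches $8\log n$ with probability at most
$n^{3(e-1)-8} \le n^{-2}$. So this step adds at most $2/n$ to the error.
\end{enumerate}
\end{remark}

\end{document}
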